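\documentclass[11pt,leqno]{amsart}

\usepackage[a4paper,right=22mm,left=22mm,top=25mm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{hyperref}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{thmalph}{Theorem}
\renewcommand{\thethmalph}{\Alph{thmalph}}

\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Remark}[Theorem]{Remark}
\newtheorem{Example}[Theorem]{Example}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\KK}{\mathbb{K}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cN}{\mathcal{N}}
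\newcommand{\cT}{\mathcal{T}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\Gr}{\mathcal{G}r}
\newcommand{\Fl}{\mathcal{F}l}
\newcommand{\uH}{\underline{H}}
\newcommand{\uB}{\underline{B}}
\newcommand{\tB}{\underline{\tilde B}}
\newcommand{\fin}{\mathrm{fin}}
\newcommand{\mC}{\mathrm{mC}}

\title{Bases and positivity for pseudo-centralizers in affine Hecke algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The pseudo-centralizer $\cB$ is a subalgebra of the affine Hecke algebra, defined by Gruber, that deforms the homology ring of the affine Grassmannian.
Its standard and canonical bases were known to exist in types $\mathsf{A}_n$, $\mathsf{B}_2$ and $\mathsf{G}_2$.
We construct both bases in every type, using $G$-bundles on the projective line, and show that $\cB$ is a maximal commutative subalgebra.
We then prove Gruber's two positivity conjectures for the canonical basis, by identifying its Kazhdan--Lusztig coefficients with Hodge polynomials.
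His remaining positivity conjecture, which concerns a different basis, is shown to fail in types $\mathsf{E}$ and $\mathsf{F}$.
\end{abstract}

\maketitle

\section*{Introduction}

Fix an irreducible root system $\Phi$, with weight lattice $X$, Weyl group $W_\fin$ and affine Weyl group $W = W_\fin \ltimes \Z\Phi^\vee$.
Let $\cH$ be the Hecke algebra of $W$ over $\cA = \Z[v,v^{-1}]$, and let $\mathbb{H} \cong \cA[X] \otimes_\cA \cH$ be the double affine Hecke algebra, with the null root parameter set to $1$.
Sending each $X_\lambda \in \cA[X]$ to $1$ gives a linear map $\varphi \colon \mathbb{H} \to \cH$.
Gruber \cite{Gru} used it to define the \emph{pseudo-centralizer}
\[ \cB = \{ h \in \cH \mid \varphi(h X_\lambda) = h \text{ for all } \lambda \in X \} . \]
This is a subalgebra of $\cH$ that contains the center.
Its counterparts in the nil-Hecke and $0$-Hecke algebras are the homology and the $K$-homology of the affine Grassmannian, by work of Lam \cite{Lam} and Lam--Schilling--Shimozono \cite{LSS} that builds on ideas of Peterson.
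In this article we decide all of the conjectures about bases of $\cB$ that are stated in \cite{Gru}.

\subsection*{Bases of \texorpdfstring{$\cB$}{B}}

Let $H_x$ and $\uH_x$, for $x \in W$, be the elements of the standard and the Kazhdan--Lusztig basis of $\cH$.
Let $\cH^{\leq d}$ be the span of the $H_x$ with $\ell(x) \leq d$, and let $W^+$ be the set of those $x \in W$ that are shortest in $W_\fin x$.
For $w \in W^+$, Gruber asks for elements
\[ B_w = \sum_{x \in W} P_{x,w} \cdot H_x \in \cB , \hspace{1.5cm} \uB_w = \sum_{x \in W} Q_{x,w} \cdot \uH_x \in \cB \]
such that $P_{x,w} = Q_{x,w} = \delta_{x,w}$ whenever $x \in W^+$.
These make up the \emph{standard basis} and the \emph{canonical basis} of $\cB$.
The main theorem of \cite{Gru} produces them by explicit computation in types $\mathsf{A}_n$, $\mathsf{B}_2$ and $\mathsf{G}_2$.
For the other types, their existence is the subject of a conjecture and a hypothesis \cite[\S 3.5, \S 5.1]{Gru}.
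Commutativity of $\cB$ is proved there in type $\mathsf{A}_n$.

Our first theorem has no restriction on the type.
It involves the anti-spherical module $\cN = \cA_\mathrm{sign} \otimes_{\cH_\fin} \cH$.

\begin{thmalph} \label{thm:A}
Let $\Phi$ be any irreducible root system.
\begin{enumerate}
\item The map $\cB \to \cN$, $b \mapsto 1 \otimes b$, is an isomorphism of $\cA$-modules.
\item The algebra $\cB$ is a maximal commutative subalgebra of $\cH$.
\item For every $w \in W^+$, the elements $B_w$ and $\uB_w$ exist, are unique and lie in $\cH^{\leq \ell(w)}$.
Each of the two families is an $\cA$-basis of $\cB$.
\end{enumerate}
\end{thmalph}

\subsection*{Positivity}

The introduction of \cite{Gru} conjectures that the $Q_{x,w}$, and hence the structure constants of the canonical basis, have non-negative coefficients.
This was verified there in type $\mathsf{A}_1$, and for $\ell(w) \leq 12$ in type $\mathsf{A}_2$.
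To our knowledge, the conjecture has remained open in every rank greater than one.

\begin{thmalph} \label{thm:B}
Let $\Phi$ be any irreducible root system.
\begin{enumerate}
\item For $x \in W$, $w \in W^+$ and $d = \ell(w) - \ell(x)$, we have $Q_{x,w} \in \sum_{k=0}^d \Z_{\geq 0} \cdot v^{2k-d}$.
\item For $w,w' \in W^+$, we have $\uB_w \cdot \uB_{w'} \in \sum_{y \in W^+} \Z_{\geq 0}[v,v^{-1}] \cdot \uB_y$.
\item For $w \in W^+$, we have $\uB_w \in \sum_{y \in W^+} \Z_{\geq 0}[v,v^{-1}] \cdot B_y$.
\end{enumerate}
\end{thmalph}

There is a third basis, called the \emph{Kazhdan--Lusztig basis} of $\cB$.
Its element $\tB_w$ is the unique self-dual element of $B_w + \sum_{\ell(y) < \ell(w)} v\Z[v] \cdot B_y$ \cite[Theorem 5.2]{Gru}.
Part (2) of the conjecture in \cite[\S 5.9]{Gru} predicts that the coefficients in this expansion are non-negative as well.

\begin{thmalph} \label{thm:C}
Let $\Phi$ be of type $\mathsf{F}_4$, $\mathsf{E}_6$, $\mathsf{E}_7$ or $\mathsf{E}_8$, and let $w$ be the unique element of length $3$ in $W^+$.
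Then the coefficient of $B_e$ in $\tB_w$ is, respectively,
\[ 84v^3 - 6v , \qquad 220v^3 - 6v , \qquad 816v^3 - 30v , \qquad 4060v^3 - 150v . \]
\end{thmalph}

\subsection*{A geometric model for \texorpdfstring{$\cB$}{B}}

Let $G$ be the simply connected complex group with root system $\Phi$.
We work with a stack $\cX$ of $G$-bundles on $\PP^1$ with level structures at $0$ and $\infty$, whose strata $\cX^x$ are indexed by $W$.
Modifying the trivial bundle at the third point $1 \in \PP^1$ maps the affine Grassmannian to $\cX$.
A general translate of a Schubert cell is transversal to all of the strata, and we show that the $\chi_y$-genera of the pieces into which it is cut are the coefficients of an element of $\cB$.
This gives Theorem \ref{thm:A}.

For Theorem \ref{thm:B}, we replace the cell by a tilting sheaf and the stratum by its intersection cohomology complex.
The cohomology of their tensor product lives in a single degree, and $Q_{x,w}$ records the Hodge filtration on it (Theorem \ref{thm:hodge}).

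\subsection*{Related work}

The map to $\cX$ is an algebraic substitute for the topological ``wrong way'' map from the affine Grassmannian to the affine flag variety that is used in \cite{Lam,LSS}.
Pullbacks of classes of opposite Schubert strata along that map were compared with projected Richardson varieties by He--Lam \cite{HL}, Fan--Guo--Su--Xiong \cite{FGSX} and Su--Xiong--Zhong \cite{SXZ}.
The last of these papers treats Segre motivic Chern classes and is the closest to our Section \ref{sec:criterion}.
The action of Demazure--Lusztig operators on such classes goes back to Aluffi--Mihalcea--Sch\"urmann--Su \cite{AMSS}, and Proposition \ref{prop:chevalley} is an affine, non-equivariant relative of the Chevalley formula of Mihalcea--Naruse--Su \cite{MNS}.
We prove the versions that we need.

General translates and Artin vanishing were combined by Sch\"urmann--Simpson--Wang \cite{SSW} to obtain a sign rule for triple intersections of Schubert cells.
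Using the two filtrations of a tilting sheaf to get vanishing on both sides is a familiar device; see \cite{BBM} and \cite[\S 2.4]{Yun}.
Our proof of commutativity is an instance of Gelfand's trick, with the anti-automorphism that Gruber used in type $\mathsf{A}_n$.

\subsection*{Outline}

Section \ref{sec:hecke} fixes notation and shows that an element of $\cB$ is determined by its image in the left anti-spherical module.
Section \ref{sec:bundles} attaches an element of $\cH$ to every variety over $\cX$, and Section \ref{sec:criterion} gives a condition under which this element lies in $\cB$.
Theorems \ref{thm:A}, \ref{thm:B} and \ref{thm:C} are proved in Sections \ref{sec:standard}, \ref{sec:canonical} and \ref{sec:KL}.

\section{Hecke algebras and the pseudo-centralizer}
\label{sec:hecke}

This section contains the algebraic preliminaries.
Our normalizations are those of \cite{Gru,Soe}.

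\subsection{}

Let $S$ be the set of simple reflections of $W$, let $s_0 \in S$ be the affine one, and let $\alpha_\mathrm{h}$ be the highest root.
For $s \neq s_0$ we write $\alpha_s$ for the simple root, and we set $\alpha_{s_0} = -\alpha_\mathrm{h}$.
Then $W$ acts on $X$ by $s(\lambda) = \lambda - (\lambda,\alpha_s^\vee)\alpha_s$.
In $\mathbb{H}$, we have $(H_s+v)(H_s-v^{-1}) = 0$ and
\begin{equation} \label{eq:bernstein}
H_s X_\lambda = X_{s(\lambda)} H_s + (v-v^{-1}) \cdot \frac{X_\lambda - X_{s(\lambda)}}{X_{\alpha_s}-1} .
\end{equation}
The map $\varphi$ is given by $\varphi(X_\lambda h) = h$ for $h \in \cH$, so it is right $\cH$-linear.
The bar involution of $\cH$ is given by $\overline{v} = v^{-1}$ and $\overline{H_s} = H_s^{-1}$.
By \cite[Lemmas 2.1 and 5.1]{Gru}, $\cB$ is a subalgebra of $\cH$ that is stable under this involution.

Let $\imath$ be the $\cA$-linear anti-automorphism of $\cH$ with $\imath(H_x) = H_{x^{-1}}$.
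It satisfies $\imath(\uH_x) = \uH_{x^{-1}}$.
Let $w_0 \in W_\fin$ be the longest element.
The diagram automorphism $-w_0$ induces involutive automorphisms of $W$, $\cH$ and $\mathbb{H}$, all denoted by $\zeta$.
Since $\zeta$ commutes with $\varphi$, it preserves $\cB$.

\subsection{}

For the geometry, it is convenient to put
\[ q = v^2 , \qquad T_x = (-v)^{\ell(x)} H_x , \qquad E_x = (-v)^{\ell(x)} \overline{H_x} . \]
(The symbols $q$ and $T_x$ have other meanings in \cite{Gru}.)
Both $\{T_x\}$ and $\{E_x\}$ are bases of $\cH$.
We have $(T_s-q)(T_s+1) = 0$ and $E_s = T_s - q + 1$, so that
\begin{equation} \label{eq:ET}
E_x T_s = (q-1) E_x + E_{xs} , \qquad E_{xs} T_s = q E_x \qquad \text{if } x < xs .
\end{equation}
The relation \eqref{eq:bernstein} turns into
\begin{equation} \label{eq:bernsteinT}
T_s X_\lambda = X_{s(\lambda)} T_s + (1-q) \cdot \frac{X_\lambda - X_{s(\lambda)}}{X_{\alpha_s}-1} .
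\end{equation}

Write $\uH_x = \sum_{y \leq x} h_{y,x} H_y$.
Let $\mathsf{q}_{x,y}$ be the inverse Kazhdan--Lusztig polynomials in their classical normalization, so that $H_y = \sum_{x \leq y} (-v)^{\ell(y)-\ell(x)} \mathsf{q}_{x,y}(v^{-2}) \uH_x$.
Applying the bar involution gives
\begin{equation} \label{eq:EKL}
E_y = \sum_{x \leq y} (-v)^{\ell(x)} \, \mathsf{q}_{x,y}(q) \cdot \uH_x .
\end{equation}

\subsection{}
\label{subsec:antispherical}

Let $\cH_\fin$ be the Hecke algebra of $W_\fin$.
On its module $\cA_\mathrm{sign}$, each $H_s$ acts by $-v$, and so each $E_s$ acts by $1$.
Besides $\cN$, we use the left module $\cN' = \cH \otimes_{\cH_\fin} \cA_\mathrm{sign}$ and the set $W^\circ = \{ x \mid x^{-1} \in W^+ \}$.
The elements $H_x \otimes 1$ with $x \in W^\circ$ form a basis of $\cN'$.
So do the elements $\uH_x \otimes 1$ with $x \in W^\circ$, whereas $\uH_x \otimes 1 = 0$ for $x \notin W^\circ$ \cite[proof of Proposition 3.4]{Soe}.
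The same holds for $\cN$ and $W^+$.

\begin{Lemma} \label{lem:finite}
We have $\cB \cap \cH_\fin = \cA$.
\end{Lemma}
\begin{proof}
Let $x \in W_\fin$.
Moving $X_\lambda$ through a reduced expression with \eqref{eq:bernstein}, we find
\[ \varphi(H_x X_\lambda) \equiv H_x + (v-v^{-1}) \sum_{\substack{\alpha > 0 \\ \ell(xs_\alpha) = \ell(x)-1}} (\lambda,\alpha^\vee) \cdot H_{xs_\alpha} \pmod{\cH^{\leq \ell(x)-2}} . \]
The sum is the one in Chevalley's formula for the cap product of the divisor class of $\lambda$ with the Schubert homology class $\gamma_x$ of the finite flag variety.
Let $b = \sum_x a_x H_x$ be a non-zero element of $\cB \cap \cH_\fin$, and let $d$ be the largest length that occurs in it.
The terms of length $d-1$ in $\varphi(bX_\lambda) - b = 0$ show that every divisor class annihilates $\sum_{\ell(x)=d} a_x \gamma_x \neq 0$.
Divisor classes generate the rational cohomology ring of the flag variety, so $d = 0$.
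\end{proof}

The next lemma is modeled on \cite[Proposition 5.4]{Lam}.

\begin{Lemma} \label{lem:injective}
The map $\cB \to \cN'$, $b \mapsto b \otimes 1$, is injective.
\end{Lemma}
\begin{proof}
Write $0 \neq b \in \cB$ as $b = \sum_{x \in W^\circ} H_x b_x$ with $b_x \in \cH_\fin$, and choose $x$ of maximal length with $b_x \neq 0$.
By \eqref{eq:bernstein}, we have $\cH_\fin X_\lambda \subseteq \cA[X] \cdot \cH_\fin$ and $\varphi(H_y X_\mu) \in H_y + \cH^{\leq \ell(y)-1}$ for all $y$ and $\mu$.
Hence, for $y \in W^\circ$,
\[ \varphi(H_y b_y X_\lambda) \in H_y \, \varphi(b_y X_\lambda) + \sum_{u \in W^\circ, \ \ell(u) < \ell(y)} H_u \cH_\fin . \]
Comparing the components of $\varphi(bX_\lambda) = b$ in $H_x \cH_\fin$ gives $\varphi(b_x X_\lambda) = b_x$.
So $b_x$ is a non-zero scalar by Lemma \ref{lem:finite}, and this scalar is the coefficient of $H_x \otimes 1$ in $b \otimes 1$.
\end{proof}

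\section{Bundles on the projective line}
\label{sec:bundles}

We now recall the stack $\cX$ and use it to produce elements of $\cH$.
The facts in Subsections \ref{subsec:stack}--\ref{subsec:correspondence} are standard; see \cite{Kas,Fal}, \cite[\S 4]{KT} and \cite[\S 2.2]{VV}.
Varieties are reduced separated schemes of finite type over $\C$.

\subsection{}
\label{subsec:stack}

Let $B^+$ and $B^-$ be opposite Borel subgroups of $G$, let $T$ be their intersection, and let $U^-$ be the unipotent radical of $B^-$.
Let $z$ be the coordinate on $\PP^1$.
We write $\cX$ for the stack of $G$-bundles on $\PP^1$ with a reduction to $B^+$ of the fiber at $0$ and a reduction to $U^-$ of the fiber at $\infty$.

Choose a representative $\dot x \in G(\C[z^{\pm 1}])$ for each $x \in W$.
Let $\cE_x$ be the bundle with frames $e_0$ on $\PP^1 \setminus \{\infty\}$ and $e_\infty$ on $\PP^1 \setminus \{0\}$ such that $e_0 = e_\infty \dot x$, equipped with the reductions $e_0(0)B^+$ and $e_\infty(\infty)U^-$.
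By the Birkhoff decomposition, each $\C$-point of $\cX$ is isomorphic to exactly one $\cE_x$.
We call $x$ its \emph{type}.
The type does not change when the reduction at $\infty$ is moved by an element of $T$.

The points of type $x$ form a smooth locally closed substack $\cX^x$ of codimension $\ell(x)$, with closure $\bigcup_{y \geq x} \cX^y$.
The trivial object $\cE_e$ has automorphism group $B^+ \cap U^- = 1$, so the open stratum $\cX^e$ is $\operatorname{Spec} \C$.

\subsection{}
\label{subsec:charts}

The stack $\cX$ is the quotient of Kashiwara's flag scheme by the preimage of $U^-$ in $G[[z^{-1}]]$.
Fix $y \in W$.
Dividing first by a sufficiently deep congruence subgroup, we can write the open substack $\bigcup_{x \leq y} \cX^x$ as $[N \backslash M]$, where $M$ is a smooth variety and $N$ is a unipotent group of the same dimension.
We call $M$ a \emph{chart}.
The $N$-orbits $M^x$, for $x \leq y$, are affine spaces.
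Taking a deeper congruence subgroup replaces $M$ by a torsor over $M$ under a unipotent group.

A morphism $f$ from a variety $Y$ to $\cX$ factors through some $[N \backslash M]$.
It then amounts to a Zariski locally trivial $N$-torsor $\tilde Y \to Y$ together with an equivariant map $\tilde f \colon \tilde Y \to M$.
If $Y$ is smooth, then $f$ is smooth if and only if $\tilde f$ is a submersion.
By equivariance, this holds as soon as $\tilde f$ is transversal to every orbit.

\subsection{}
\label{subsec:correspondence}

For $\lambda \in X$, let $\cL_\lambda$ be the line bundle on $\cX$ associated with the $B^+$-torsor at $0$ and the character $-\lambda$.
For $s \in S$, relaxing the level structure at $0$ to the minimal parahoric subgroup of type $s$ defines a $\PP^1$-fibration $\cX \to \cX_s$.
Let $p_1$ and $p_2$ be the projections from $\mathcal{R}_s = \cX \times_{\cX_s} \cX$ to $\cX$.
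They are $\PP^1$-bundles, the diagonal is a section of both, and we have:
\begin{itemize}
\item[(R1)] The relative tangent bundle of $p_1$ is $p_2^* \cL_{\alpha_s}$, and $p_2^* \cL_\lambda$ has degree $(\lambda,\alpha_s^\vee)$ on the fibers of $p_1$.
\item[(R2)] If $x < xs$, then $p_2^{-1}(\cX^{xs})$ is a section of $p_1$ over $\cX^x \cup \cX^{xs}$, and its complement in $p_1^{-1}(\cX^x \cup \cX^{xs})$ is $p_2^{-1}(\cX^x)$.
\end{itemize}

\subsection{}

For a bounded complex $V$ of mixed Hodge structures, set
\[ \chi_q(V) = \sum_{i,k} (-1)^i \dim \mathrm{Gr}_F^k H^i(V) \cdot q^k . \]
For a variety $Y$, set $\chi_q(Y) = \chi_q(R\Gamma_c(Y,\Q))$.
This is the $\chi_y$-genus at $y = -q$.
It is additive and multiplicative, and $\chi_q(\mathbb{A}^1) = q$.

\begin{Definition}
The \emph{class} of a morphism $f$ from a variety $Y$ to $\cX$ is
\[ [Y,f] = \sum_{x \in W} \chi_q\big( f^{-1}(\cX^x) \big) \cdot E_x \in \cH . \]
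\end{Definition}

Let $I \subseteq G[[t]]$ be the preimage of $B^+$.
Put $\Gr = G((t))/G[[t]]$ and $\Fl = G((t))/I$, and let $\Fl_w \cong \mathbb{A}^{\ell(w)}$ be the $I$-orbit indexed by $w \in W$.
Modifying $\cE_e$ at $0$, with $t = z$, defines a morphism $m_0 \colon \Fl \to \cX$.
The following lemma restates the classical link between open Richardson varieties and $R$-polynomials \cite{KL}.

\begin{Lemma} \label{lem:m0}
We have $[\Fl_w,m_0] = T_w$ for all $w \in W$.
\end{Lemma}
\begin{proof}
This is clear for $w = e$.
For $w < ws$, the $\mathbb{A}^1$-bundle $\Fl_{ws} \to \Fl_w$ is the pullback along $m_0$ of the complement of the diagonal in $\mathcal{R}_s$.
Let $x < xs$.
By (R2), the part of this bundle over the points of type $xs$ has type $x$ everywhere.
The part over the points of type $x$ has type $xs$ along one section and type $x$ elsewhere.
Now \eqref{eq:ET} gives $[\Fl_{ws},m_0] = [\Fl_w,m_0] \cdot T_s$.
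\end{proof}

\section{A geometric criterion for membership in \texorpdfstring{$\cB$}{B}}
\label{sec:criterion}

The aim of this section is to show that the operator $h \mapsto \varphi(hX_\lambda)$ is adjoint to tensoring with $\cL_\lambda$.
Elements of $\cB$ then come from varieties on which these line bundles are trivial.

\subsection{}

For a smooth variety $Y$, let $K(Y)$ be its Grothendieck ring of coherent sheaves, tensored with $\Q(v)$.
The class $\Lambda_Y = \sum_k (-q)^k [\Omega_Y^k]$ is invertible, because it has non-zero rank on each component and classes of rank zero are nilpotent.

Brasselet--Sch\"urmann--Yokura \cite[\S 2]{BSY} attach to every morphism of varieties $Z \to Y$ a \emph{motivic Chern class} $\mC(Z \to Y) \in K(Y)$, in which we put their variable $y$ equal to $-q$.
It is additive in $Z$, commutes with proper pushforward in $Y$, is multiplied by $q$ when $Z$ is replaced by $Z \times \mathbb{A}^1$, and equals $\Lambda_Y$ for the identity map.
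If $Y$ is projective, its Euler characteristic is $\chi_q(Z)$.
Finally, their Verdier--Riemann--Roch formula says that
\[ \sigma(Z \to Y) = \mC(Z \to Y) / \Lambda_Y \]
commutes with base change along smooth morphisms $Y' \to Y$.

\begin{Lemma} \label{lem:sigmabasis}
For a chart $M$, the classes $\sigma^x = \sigma(M^x \to M)$ form a basis of $K(M)$.
\end{Lemma}
\begin{proof}
Since $M$ is paved by affine spaces, the structure sheaves $\mathcal{O}^x$ of the orbit closures form a basis.
Those with $x' \geq x$ span the ideal of classes pushed forward from $\overline{M^x}$, and this ideal contains $\sigma^x$.
Comparing the ranks of $\Lambda_{M^x}$ and $\Lambda_M$ shows that the coefficient of $\mathcal{O}^x$ in $\sigma^x$ is $(1-q)^{-\ell(x)} \neq 0$.
\end{proof}

Pullback along a torsor under a unipotent group is an isomorphism in $K$-theory.
So $K(M)$ and its basis do not depend on the congruence subgroup, and we can form the limit over $y \in W$:
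\[ \KK = \varprojlim K(M) = \prod_{x \in W} \Q(v) \cdot \sigma^x . \]
We let $\cA[X]$ act on $\KK$ by $X_\lambda \cdot \kappa = [\cL_\lambda] \cdot \kappa$, and we define an $\cA$-bilinear pairing
\[ \cH \times \KK \longrightarrow \Q(v) , \qquad \Big\langle E_x , \sum\nolimits_u a_u \sigma^u \Big\rangle = a_x . \]
Note that $\langle 1,\kappa \rangle$ is the rank of $\kappa$.

\subsection{}

Let $s \in S$.
The elements $y$ with $ys < y$ are cofinal in $W$.
For a chart $M$ attached to such a $y$, the correspondence $\mathcal{R}_s$ gives a smooth variety $R$ with two $\PP^1$-bundles $p_1,p_2 \colon R \to M$.
By flat base change, we obtain operators on $\KK$ defined by
\[ \partial_s = p_{1*} p_2^* , \qquad \tau_s = \partial_s \circ (1 - qX_{-\alpha_s}) - 1 . \]

\begin{Lemma} \label{lem:DL}
Let $s \in S$.
\begin{enumerate}
\item We have $\langle hT_s,\kappa \rangle = \langle h,\tau_s\kappa \rangle$ for all $h \in \cH$ and $\kappa \in \KK$.
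\item The relation \eqref{eq:bernsteinT} holds on $\KK$, with $\tau_s$ in place of $T_s$.
\end{enumerate}
\end{Lemma}
\begin{proof}
(1) By (R1), we have $\Lambda_R = p_1^*\Lambda_M \cdot p_2^*(1 - q[\cL_{-\alpha_s}])$.
Smooth base change along $p_2$ and the projection formula for $p_1$ therefore give
\[ (\tau_s+1)\sigma^u = \sigma\big( p_2^{-1}(M^u) \xrightarrow{\ p_1\ } M \big) . \]
For $x < xs$, it follows from (R2) that
\[ (\tau_s+1)\sigma^x = q(\sigma^x + \sigma^{xs}) , \qquad (\tau_s+1)\sigma^{xs} = \sigma^x + \sigma^{xs} . \]
This is the transpose of the identities $E_x(T_s+1) = E_{xs}(T_s+1) = qE_x + E_{xs}$ given by \eqref{eq:ET}.

(2) Let $\delta \colon M \to R$ be the diagonal, with image $D$, and let $n = (\lambda,\alpha_s^\vee)$.
By (R1), the line bundle $p_2^*\cL_\lambda(-nD)$ has degree $0$ on the fibers of $p_1$ and restricts to $\cL_{s(\lambda)}$ on $D$.
Hence $p_2^*\cL_\lambda \cong p_1^*\cL_{s(\lambda)}(nD)$.
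Moreover, $[\mathcal{O}(kD)] - [\mathcal{O}((k-1)D)] = \delta_*[\cL_{k\alpha_s}]$ for all $k \in \Z$.
Summing over $k$ and using the projection formula, we get
\[ \partial_s X_\lambda - X_{s(\lambda)} \partial_s = \frac{X_\lambda - X_{s(\lambda)}}{1 - X_{-\alpha_s}} \in \cA[X] . \]
Consequently,
\[ \tau_s X_\lambda - X_{s(\lambda)} \tau_s = \Big( \frac{1 - qX_{-\alpha_s}}{1 - X_{-\alpha_s}} - 1 \Big) (X_\lambda - X_{s(\lambda)}) = (1-q) \cdot \frac{X_\lambda - X_{s(\lambda)}}{X_{\alpha_s}-1} . \qedhere \]
\end{proof}

\begin{Proposition} \label{prop:chevalley}
We have $\langle h,F\kappa \rangle = \langle \varphi(hF),\kappa \rangle$ for all $h \in \cH$, $F \in \cA[X]$ and $\kappa \in \KK$.
\end{Proposition}
\begin{proof}
For $h = 1$, this says that tensoring with a line bundle preserves the rank.
It remains to pass from $h$ to $hT_s$.
Write \eqref{eq:bernsteinT} as $T_s X_\lambda = X_{s(\lambda)} T_s + F'$.
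Lemma \ref{lem:DL} and the claim for $h$ give
\[ \langle hT_s,X_\lambda\kappa \rangle = \langle h, X_{s(\lambda)}\tau_s\kappa + F'\kappa \rangle = \big\langle \varphi(hX_{s(\lambda)})T_s + \varphi(hF') , \kappa \big\rangle . \]
As $\varphi$ is right $\cH$-linear, the last expression is $\langle \varphi(hT_sX_\lambda),\kappa \rangle$.
\end{proof}

\subsection{}

We can now state the criterion.

\begin{Theorem} \label{thm:criterion}
Let $Y$ be a smooth projective variety, and let $f \colon Y \to \cX$ be a smooth morphism such that $f^*\cL_\lambda$ is trivial for all $\lambda \in X$.
Then $[Y,f] \in \cB$.
\end{Theorem}
\begin{proof}
Let $f^*$ be the ring homomorphism $\KK \to K(M) \to K(\tilde Y) \cong K(Y)$.
Both $\tilde Y \to M$ and $\tilde Y \to Y$ are smooth, so $f^*\sigma^x = \sigma(f^{-1}(\cX^x) \to Y)$.
Hence
\[ \langle [Y,f],\kappa \rangle = \chi( Y , \Lambda_Y \cdot f^*\kappa ) \]
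for all $\kappa \in \KK$.
The right hand side does not change when $\kappa$ is replaced by $X_\lambda\kappa$.
By Proposition \ref{prop:chevalley}, the element $\varphi([Y,f]X_\lambda) - [Y,f]$ pairs to zero with all of $\KK$, so it is zero.
\end{proof}

\section{The standard basis}
\label{sec:standard}

In this section, we apply Theorem \ref{thm:criterion} to Bott--Samelson varieties placed at the point $1 \in \PP^1$, and we deduce Theorem \ref{thm:A}.

\subsection{}

Modifying $\cE_e$ at $1$, with $t = z-1$, defines a morphism $m_1 \colon \Gr \to \cX$.
The bundles $m_1^*\cL_\lambda$ are trivial, since nothing is changed near $0$.

\begin{Lemma} \label{lem:m1smooth}
The restriction of $m_1$ to any $G[[t]]$-orbit $O \subseteq \Gr$ is smooth.
\end{Lemma}
\begin{proof}
Consider the Hecke stack of triples $(\cE,\cE',\theta)$, where $\cE$ and $\cE'$ are objects of $\cX$, and $\theta$ is an isomorphism between them over $\PP^1 \setminus \{1\}$ that respects the reductions and has relative position $O$ at $1$.
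By Beauville--Laszlo gluing, each of its two projections to $\cX$ is a fibration, locally trivial in the smooth topology, whose fiber is a $G[[t]]$-orbit in $\Gr$.
So both projections are smooth.
Since $\cX^e = \operatorname{Spec}\C$ is open in $\cX$, its preimage under the first projection is an open substack isomorphic to $O$.
On this substack, the second projection is $m_1$.
\end{proof}

\subsection{}

For $g \in G$, define $f_g \colon \Fl \to \cX$ by $f_g(\gamma I) = m_1(g\gamma G[[t]])$.
For every $w \in W$, fix a reduced expression, and let $\pi_w \colon Y_w \to \overline{\Fl_w}$ be the corresponding Bott--Samelson resolution.
It is $I$-equivariant and identifies $\Fl_w$ with the complement of a simple normal crossings divisor $\partial Y_w$ with $\ell(w)$ components.
For a set $J$ of components, let $Y_{w,J}$ be their intersection, with $Y_{w,\varnothing} = Y_w$.
Each $Y_{w,J}$ is a smooth projective $I$-variety.

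\begin{Definition}
We call $g \in G$ \emph{general} if $g \in U^-B^+$ and the restriction of $f_g\pi_w$ to $Y_{w,J}$ is smooth for all $w$ and $J$.
\end{Definition}

\begin{Lemma} \label{lem:general}
The set of general elements contains a countable intersection of dense open subsets of $G$.
\end{Lemma}
\begin{proof}
It is enough to find a dense open subset that works for one $Y = Y_{w,J}$.
The smooth variety $G \times^{B^+} Y = G[[t]] \times^I Y$ maps $G[[t]]$-equivariantly to $\Gr$.
Each of its orbits maps smoothly onto an orbit in $\Gr$, and hence smoothly to $\cX$ by Lemma \ref{lem:m1smooth}.
A map is submersive at a point if its restriction to a smooth subvariety through that point is.
Therefore
\[ F \colon G \times Y \longrightarrow \cX , \qquad (g,a) \longmapsto f_g\pi_w(a) , \]
is smooth.

We finish as in the proof of Kleiman's transversality theorem.
In a chart, the finitely many varieties $\tilde F^{-1}(M^x)$ are smooth.
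By generic smoothness, all $g$ in a dense open subset of $G$ are regular values of their projections to $G$.
For such $g$, the fiber over $g$ is transversal to each $\tilde F^{-1}(M^x)$, so the restriction of $\tilde F$ to this fiber is transversal to each $M^x$.
By Subsection \ref{subsec:charts}, the morphism $F(g,-)$ is smooth.
\end{proof}

\subsection{}

As $\C$ is uncountable, general elements exist.
Fix one, say $g$.
The variety
\[ Z_{x,w}(g) = \Fl_w \cap f_g^{-1}(\cX^x) \]
is then empty or smooth of dimension $\ell(w) - \ell(x)$.
We define an $\cA$-linear map $\beta \colon \cH \to \cH$ by
\begin{equation} \label{eq:beta}
\beta(T_w) = [\Fl_w,f_g] = \sum_{x \in W} \chi_q\big( Z_{x,w}(g) \big) \cdot E_x .
\end{equation}

\begin{Theorem} \label{thm:beta}
For $h \in \cH$, the element $\beta(h)$ is the unique element of $\cB$ with $\beta(h) \otimes 1 = h \otimes 1$ in $\cN'$.
In particular, $\beta$ does not depend on $g$, its image is $\cB$, and $\cB \to \cN'$ is an isomorphism.
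Moreover, $\beta$ preserves each $\cH^{\leq d}$.
\end{Theorem}
\begin{proof}
Inclusion--exclusion and Theorem \ref{thm:criterion} give
\[ \beta(T_w) = \sum_J (-1)^{|J|} \, [Y_{w,J},f_g\pi_w] \in \cB . \]
This element lies in $\cH^{\leq \ell(w)}$, because $Z_{x,w}(g)$ is empty for $\ell(x) > \ell(w)$.

We have $E_{xu} \otimes 1 = E_x \otimes 1$ for $u \in W_\fin$.
So $[Y,f] \otimes 1$ depends only on the cosets $xW_\fin$ of the types of the points of $Y$.
These cosets classify the objects of the stack $\cX'$ in which the reduction at $0$ is forgotten.

Write $g = g^-g^+$ with $g^- \in U^-$ and $g^+ \in B^+$.
Then $g^+$ is an automorphism of $\Fl_w$, and $g^-$ is an automorphism of the trivial object of $\cX'$.
Hence $[\Fl_w,f_g] \otimes 1 = [\Fl_w,f_1] \otimes 1$.
Next, for $a \in \Fl$, the images of $f_1(a)$ and $m_0(a)$ in $\cX'$ differ by pullback along the translation $z \mapsto z-1$, which fixes $\infty$.
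This pullback fixes every isomorphism class in $\cX'$.
Indeed, each class is induced from a $T$-bundle with a trivialized fiber at $\infty$, and such a $T$-bundle is determined up to isomorphism by its degree.
With Lemma \ref{lem:m0}, we obtain
\[ \beta(T_w) \otimes 1 = [\Fl_w,m_0] \otimes 1 = T_w \otimes 1 . \]
Uniqueness is Lemma \ref{lem:injective}, and the other statements follow.
\end{proof}

\begin{Example} \label{ex:s0}
Suppose that the line $\overline{\Fl_{s_0}}$ has $c_s$ points of type $s$ under $f_g$, for $s \in S$.
All of its other points have type $e$.
Since $E_s - 1 = -v\uH_s$ and $T_{s_0} + 1 = q + 1 - v\uH_{s_0}$, we get $\beta(\uH_{s_0}) = \sum_s c_s \uH_s$.
This recovers the element $B_{s_0} = \sum_s c_s H_s$ of \cite[Lemma 2.5]{Gru}, in which $c_{s_0} = 1$ and $\alpha_\mathrm{h}^\vee = \sum_{s \neq s_0} c_s \alpha_s^\vee$.
\end{Example}

\subsection{}

The involution $\rho(z) = z^{-1}$ of $\PP^1$ exchanges $0$ and $\infty$ and fixes $1$.
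It has the following consequence.

\begin{Proposition} \label{prop:symmetry}
The anti-automorphism $\zeta\imath$ of $\cH$ fixes every element of $\cB$.
\end{Proposition}
\begin{proof}
Take the representative $\dot w_0$ in $G$.
For an object $\cE$ of $\cX$ with reductions $aB^+$ at $0$ and $a'U^-$ at $\infty$, let $\cE^\dagger$ be the bundle $\rho^*\cE$ with the reductions $a'\dot w_0 B^+$ at $0$ and $a\dot w_0 U^-$ at $\infty$.
Another choice of $a$ moves the second reduction by an element of $T$, so the type of $\cE^\dagger$ is well defined.
For $\cE = \cE_x$, the frames $e_0' = \rho^*e_\infty \cdot \dot w_0$ and $e_\infty' = \rho^*e_0 \cdot \dot w_0$ satisfy
\[ e_0' = e_\infty' \cdot \dot w_0^{-1} \, \dot x(z^{-1})^{-1} \, \dot w_0 . \]
So if $\cE$ has type $x$, then $\cE^\dagger$ has type $\zeta(x)^{-1}$.

Near $1$, the map $\rho$ is the change of coordinate $t \mapsto -t/(1+t)$.
It induces an automorphism $\rho$ of $\Fl$ that commutes with $G$ and preserves each $\Fl_w$.
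Put $g' = \dot w_0^{-1} g$.
Multiplying the frame on $\PP^1 \setminus \{1\}$ by $\dot w_0$ shows that $f_g(a)^\dagger$ and $f_{g'}(\rho(a))$ have the same type, for all $a \in \Fl$.
Thus $\rho$ restricts to an isomorphism
\[ Z_{x,w}(g) \cong Z_{\zeta(x)^{-1},w}(g') . \]
By Lemma \ref{lem:general}, we may choose $g$ so that $g$ and $g'$ are both general.
We have $\zeta\imath(E_x) = E_{\zeta(x)^{-1}}$, and $\beta$ does not depend on the general element.
So \eqref{eq:beta} gives $\zeta\imath(\beta(T_w)) = \beta(T_w)$, and these elements span $\cB$.
\end{proof}

\subsection{}

It remains to assemble the pieces.

\begin{proof}[Proof of Theorem \ref{thm:A}]
(1) By Proposition \ref{prop:symmetry}, we have $\imath(\cB) = \zeta(\cB) = \cB$.
Now apply $\imath$ to the isomorphism $\cB \to \cN'$ of Theorem \ref{thm:beta}.

(2) The identity map of $\cB$ is an anti-automorphism by Proposition \ref{prop:symmetry}, so $\cB$ is commutative.
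Suppose that $h \in \cH$ commutes with $\cB$.
By (1), we may subtract an element of $\cB$ and assume that $1 \otimes h = 0$.
Then $\cN h = 1 \otimes \cB h = 1 \otimes h\cB = 0$.
Choose $d$ with $h \in \cH^{\leq d}$, and choose $w$ whose alcove is so deep in the dominant chamber that $wx \in W^+$ whenever $\ell(x) \leq d$.
The element $H_w h$ is a linear combination of these $H_{wx}$, whose images in $\cN$ are linearly independent.
So $1 \otimes H_w h = 0$ forces $H_w h = 0$, and $h = 0$.

(3) By Subsection \ref{subsec:antispherical}, the condition on $\uB_w$ means that $1 \otimes \uB_w = 1 \otimes \uH_w$.
So (1) shows that the $\uB_w$ exist, are unique and form a basis.
Explicitly,
\begin{equation} \label{eq:canonical}
\uB_w = \imath\big( \beta(\uH_{w^{-1}}) \big) \in \cH^{\leq \ell(w)} .
\end{equation}
Let $\mathrm{pr} \colon \cB \to \bigoplus_{y \in W^+} \cA H_y$ be the map that discards the terms $H_x$ with $x \notin W^+$.
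By \eqref{eq:canonical}, we have $\mathrm{pr}(\uB_w) \in H_w + \cH^{\leq \ell(w)-1}$.
Hence $\mathrm{pr}$ is bijective, and $B_w = \mathrm{pr}^{-1}(H_w)$ is a linear combination of the $\uB_y$ with $\ell(y) \leq \ell(w)$.
\end{proof}

\begin{Remark}
Theorem \ref{thm:A} verifies the hypotheses made in \cite[\S 5.1, \S 6.2]{Gru}.
So the results that depend on them hold in all types.
This includes the expansion of central elements in the canonical basis \cite[Theorem 6.1]{Gru}.
\end{Remark}

\section{The canonical basis}
\label{sec:canonical}

We now lift \eqref{eq:beta} to Saito's mixed Hodge modules \cite{Sai} and prove Theorem \ref{thm:B}.
All functors are derived, and $\Q$ stands for the constant sheaf with its trivial Hodge structure.
If a complex of mixed Hodge modules on an affine space has constant cohomology sheaves, then it is pulled back from a point.
Indeed, the adjunction map is an isomorphism on the underlying complexes.

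\subsection{}
\label{subsec:IC}

For a chart $M$, let $\cK^x$ be the intersection cohomology complex of $\overline{M^x}$, normalized to restrict to $\Q[-\ell(x)]$ on $M^x$.
(It is zero if $M$ has no points of type $x$.)
Then $\cK^x[\dim M]$ is a Hodge module, and the cohomology sheaves of $\cK^x$ are constant along the orbits.

Let $\cK^x_y$ be the stalk at a point of $M^y$.
By Kazhdan--Lusztig \cite{KL} and Kashiwara--Tanisaki \cite[Theorem 1.1(i)]{KT}, the complex $\cK^x_y[\ell(x)]$ has no odd cohomology.
Its cohomology in degree $2k$ is a sum of copies of $\Q(-k)$, whose number is the coefficient of $q^k$ in $\mathsf{q}_{x,y}(q)$.
So \eqref{eq:EKL} reads
\begin{equation} \label{eq:EIC}
E_y = \sum_{x \in W} v^{\ell(x)} \chi_q(\cK^x_y) \cdot \uH_x .
\end{equation}

For $f \colon Y \to \cX$, with torsor $p \colon \tilde Y \to Y$, we put $f^*\cK^x = p_* \tilde f^* \cK^x$.
The fibers of $p$ are affine spaces along which $\tilde f^*\cK^x$ is constant, so $p^* f^*\cK^x \cong \tilde f^*\cK^x$.
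It follows that $f^*\cK^x$ is compatible with pullback in $Y$, and that it is constant with stalk $\cK^x_y$ on $f^{-1}(\cX^y)$.
If $Y$ and $f$ are smooth, then $f^*\cK^x[\dim Y]$ is perverse.

\subsection{}

Fix $w \in W$.
For $u \leq w$, let $j_u \colon \Fl_u \to \overline{\Fl_w}$ be the inclusion.
This is an affine morphism, so $\Delta_u = j_{u!}\Q[\ell(u)]$ and $\nabla_u = j_{u*}\Q[\ell(u)]$ are perverse.
A complex $\cT$ is \emph{tilting} if $j_u^*\cT$ and $j_u^!\cT$ are constant sheaves placed in degree $-\ell(u)$, for all $u$.
It is then an iterated extension of the $\Delta_u$, and also of the $\nabla_u$.

Up to isomorphism, there is one indecomposable tilting sheaf that restricts to $\Q[\ell(w)]$ on $\Fl_w$ \cite[\S 1.4]{BBM}.
Yun proved that its weight polynomial along $\Fl_u$ is the Kazhdan--Lusztig polynomial $h_{u,w}$ \cite[Theorem 1.2.1 and \S 5]{Yun}.
We use only the consequence that \emph{its stalk on $\Fl_u$ has dimension $h_{u,w}(1)$}.
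Yun works with $\ell$-adic sheaves in positive characteristic, and this statement about dimensions carries over to $\C$ by the comparison in \cite[\S 6.1]{BBD}.

The next lemma repeats the construction of \cite[\S 1.1]{BBM} and \cite[\S 2.2]{Yun} for Hodge modules.

\begin{Lemma} \label{lem:tilting}
The indecomposable tilting sheaf underlies a mixed Hodge module $\cT_w$ with $j_w^*\cT_w = \Q[\ell(w)]$.
\end{Lemma}
\begin{proof}
We start from $\Fl_w$ and add one stratum at a time.
Suppose that $\cT$ has been constructed on an open union $U$ of strata, and that $U' = U \sqcup \Fl_u$ is open.
Let $j$ and $i$ be the inclusions of $U$ and $\Fl_u$ into $U'$.
The two filtrations of $\cT$ show that $j_!\cT$ and $j_*\cT$ are perverse.
So $i^*j_*\cT$ lies in perverse degrees $-1$ and $0$, and it is pulled back from a point.
Since $\mathrm{Ext}^2$ vanishes for polarizable mixed Hodge structures \cite{Bei}, we can write $i^*j_*\cT \cong A[1] \oplus A'$ with constant mixed Hodge modules $A$ and $A'$.

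Complete the resulting map $j_*\cT \to i_*A[1]$ to a triangle
\[ i_*A \longrightarrow \cT' \longrightarrow j_*\cT \longrightarrow i_*A[1] . \]
Then $\cT'$ extends $\cT$, with $i^!\cT' \cong A$ and $i^*\cT' \cong A'$, so it is tilting.
The natural map $i^!\cT' \to i^*\cT'$ is zero.
Hence the underlying sheaf has no direct summand supported on $\Fl_u$, and it remains indecomposable, even after extension of scalars.
\end{proof}

\subsection{}

Let $g \in G$ be general, and let $f$ be the restriction of $f_g$ to $\overline{\Fl_w}$.

\begin{Lemma} \label{lem:noncharacteristic}
For $u \leq w$ and $x \in W$, the natural map $j_{u*}\Q \otimes f^*\cK^x \to j_{u*} j_u^* f^*\cK^x$ is an isomorphism.
\end{Lemma}
\begin{proof}
The map $j_u$ factors as the open embedding $j \colon \Fl_u \to Y_u$ followed by the proper map $\pi_u$.
By the projection formula for $\pi_u$, it suffices to prove the statement for $j$ and $F = f_g\pi_u$.
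By smooth base change, we may also pass to the torsor $\tilde Y_u$, where the complex becomes $\tilde F^*\cK^x$.

Since $g$ is general, $\tilde F \colon \tilde Y_u \to M$ is submersive on every intersection of components of the boundary divisor.
Locally in the analytic topology, $\tilde F$ is therefore a projection $M' \times \mathbb{D} \to M'$, where $M'$ is open in $M$, where $\mathbb{D}$ is a polydisc, and where the boundary is the product of $M'$ with a union of coordinate hyperplanes.
Let $j_0$ be the inclusion into $\mathbb{D}$ of the complement of these hyperplanes.
The claim is now the K\"unneth isomorphism $\cK^x \boxtimes j_{0*}\Q \cong (\mathrm{id} \times j_0)_*(\cK^x \boxtimes \Q)$.
\end{proof}

\begin{Proposition} \label{prop:vanishing}
We have $H^i(\overline{\Fl_w}, \cT_w \otimes f^*\cK^x) = 0$ for all $x \in W$ and $i \neq 0$.
\end{Proposition}
\begin{proof}
For $u \leq w$, the map $fj_u$ is smooth, so $\mathcal{P}_u = j_u^*f^*\cK^x[\ell(u)]$ is a perverse sheaf on the affine variety $\Fl_u$.
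The projection formula and Lemma \ref{lem:noncharacteristic} give
\[ H^i(\overline{\Fl_w}, \Delta_u \otimes f^*\cK^x) = H^i_c(\Fl_u,\mathcal{P}_u) , \qquad H^i(\overline{\Fl_w}, \nabla_u \otimes f^*\cK^x) = H^i(\Fl_u,\mathcal{P}_u) . \]
By Artin's theorem \cite[\S 4.1]{BBD}, the first group vanishes for $i < 0$ and the second vanishes for $i > 0$.
The proposition follows from the two filtrations of $\cT_w$.
\end{proof}

\subsection{}

Write $V_{x,w}$ for the mixed Hodge structure $H^0(\overline{\Fl_w}, \cT_w \otimes f^*\cK^x)$.

\begin{Theorem} \label{thm:hodge}
For all $w \in W^\circ$ and $x \in W$, we have
\[ Q_{x^{-1},w^{-1}} = v^{\ell(x)-\ell(w)} \sum_{k} \dim \mathrm{Gr}_F^k V_{x,w} \cdot v^{2k} . \]
\end{Theorem}
\begin{proof}
For $u \leq w$, write $j_u^*\cT_w = L_u \otimes \Q[\ell(u)]$ with a mixed Hodge structure $L_u$, and put
\[ \Theta = \sum_{u \leq w} (-1)^{\ell(u)} \chi_q(L_u) \cdot T_u = \sum_{u \leq w} v^{\ell(u)} \chi_q(L_u) \cdot H_u . \]
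The complex $\cT_w \otimes f^*\cK^x$ is constant on each of the pieces $Z_{y,u}(g)$ of the projective variety $\overline{\Fl_w}$.
So Proposition \ref{prop:vanishing} and the additivity of $\chi_q$ give
\[ \chi_q(V_{x,w}) = \sum_{u,y} (-1)^{\ell(u)} \chi_q(L_u) \cdot \chi_q\big( Z_{y,u}(g) \big) \cdot \chi_q(\cK^x_y) . \]
In view of \eqref{eq:beta} and \eqref{eq:EIC}, this means that
\begin{equation} \label{eq:betaTheta}
\beta(\Theta) = \sum_{x \in W} v^{\ell(x)} \chi_q(V_{x,w}) \cdot \uH_x .
\end{equation}

Now let $x \in W^\circ$.
Since $\beta(\Theta) \otimes 1 = \Theta \otimes 1$, the coefficient of $\uH_x$ in $\Theta$ is also $v^{\ell(x)}\chi_q(V_{x,w})$.
We have $\dim L_u = h_{u,w}(1)$, so $\Theta$ and $\uH_w$ agree at $v = 1$.
Hence $\dim V_{x,w} = \delta_{x,w}$, and the coefficient of $\uH_x$ in $\Theta$ vanishes identically if $x \neq w$.
The coefficient of $\uH_w$ in $\Theta$ is $v^{\ell(w)}$, because $L_w = \Q$.

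We conclude that $\Theta \otimes 1 = v^{\ell(w)} \uH_w \otimes 1$, and so $\beta(\Theta) = v^{\ell(w)}\beta(\uH_w)$ by Theorem \ref{thm:beta}.
The claim follows from \eqref{eq:betaTheta} and \eqref{eq:canonical}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:B}]
(1) By Theorem \ref{thm:hodge}, we have $Q_{x,w} \in v^{-d}\,\Z_{\geq 0}[v^2,v^{-2}]$.
It remains to bound the exponents.
The element $v^{\ell(w)}\uH_{w^{-1}}$ is a $\Z[v]$-linear combination of the $T_u$.
So \eqref{eq:canonical}, \eqref{eq:beta} and \eqref{eq:EKL} show that $Q_{x,w} \in v^{-d}\,\Z[v]$.
Since $\cB$ is stable under the bar involution, the uniqueness of $\uB_w$ gives $\overline{Q_{x,w}} = Q_{x,w}$.
Thus all exponents lie between $-d$ and $d$.

(2) We argue as in \cite[\S 5.9]{Gru}.
The coefficient of $\uB_y$ in an element of $\cB$ is its coefficient of $\uH_y$.
For $\uB_w \uB_{w'}$, this lies in $\Z_{\geq 0}[v,v^{-1}]$ by (1), because the structure constants of the Kazhdan--Lusztig basis of $\cH$ do \cite[Corollary 1.2]{EW}.

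(3) The coefficient of $B_y$ in $\uB_w$ is its coefficient of $H_y$, which is $\sum_x h_{y,x} Q_{x,w}$.
The claim follows from (1) and the positivity of the $h_{y,x}$ \cite{KL,EW}.
\end{proof}

\section{The Kazhdan--Lusztig basis of \texorpdfstring{$\cB$}{B}}
\label{sec:KL}

This last section proves Theorem \ref{thm:C} by a direct computation.
We assume that $\Phi$ has type $\mathsf{F}_4$, $\mathsf{E}_6$, $\mathsf{E}_7$ or $\mathsf{E}_8$.

\subsection{}

In the affine Coxeter diagram, $s_0$ has a single neighbor $s_1$, and $s_1$ has a single further neighbor $s_2$.
Both bonds are simple.
So the elements of $W^+$ of length at most $3$ are $e$, $s_0$, $s_0s_1$ and $s_0s_1s_2$.
Let $1$, $D_1$, $D_2$ and $D_3$ be the corresponding elements of the standard basis of $\cB$.

Recall from Example \ref{ex:s0} that $D_1 = \sum_s c_s H_s$.
In all four types, $(c_{s_0},c_{s_1},c_{s_2}) = (1,2,3)$.
We set
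\[ n_k = \sum_{s \in S} c_s^k , \qquad n = n_1 , \qquad m = \tfrac12(n_3-n_2) , \qquad \xi = v^{-1} - v , \qquad \eta = v + v^{-1} . \]

\begin{Lemma} \label{lem:products}
We have $D_1^2 = 2D_2 + \xi D_1 + n_2$ and $D_1D_2 = 3D_3 + 2\xi D_2 + (n_2-3)D_1 + m\xi$.
\end{Lemma}
\begin{proof}
An element of $\cB$ is expanded in the standard basis by reading off its coefficients of the $H_y$ with $y \in W^+$.
Since $H_s^2 = 1 + \xi H_s$, we have
\[ D_1^2 = \sum_{s \neq s'} c_s c_{s'} H_s H_{s'} + \xi \sum_s c_s^2 H_s + n_2 . \]
This gives the first formula, and with it
\[ D_2 = \frac12 \sum_{s \neq s'} c_s c_{s'} H_s H_{s'} + \xi \sum_s \binom{c_s}{2} H_s . \]
The four relevant coefficients of $D_1D_2$ arise as follows.
\begin{itemize}
\item The term $H_{s_0s_1s_2}$ comes from $H_{s_0} \cdot 3H_{s_1s_2}$, which gives $3$.
\item The term $H_{s_0s_1}$ comes from $H_{s_0} \cdot H_{s_0s_1}$ and $H_{s_0} \cdot \xi H_{s_1}$, which give $2\xi$.
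\item The term $H_{s_0}$ comes from $2H_{s_1} \cdot H_{s_1s_0}$ and from $c_sH_s \cdot c_sH_{ss_0}$ for $s \neq s_0,s_1$, which give $2 + (n_2-5)$.
\item The constant term comes from $c_sH_s \cdot \xi\binom{c_s}{2}H_s$ for $s \in S$, which give $m\xi$. \qedhere
\end{itemize}
\end{proof}

\subsection{}

We can now write down the first elements of the Kazhdan--Lusztig basis of $\cB$.

\begin{proof}[Proof of Theorem \ref{thm:C}]
The element $C_1 = D_1 + nv = \sum_s c_s\uH_s$ is self-dual.
Hence so are
\begin{align*}
C_2 & = \tfrac12 \big( C_1^2 - \eta C_1 - (n_2-n) \big) , \\
C_3 & = \tfrac13 \big( C_1C_2 - 2\eta C_2 - (n_2-n-2)C_1 - m\eta \big) .
\end{align*}
Expanding with Lemma \ref{lem:products} yields
\begin{align*}
C_2 & = D_2 + (n-1)v \cdot D_1 + \binom{n}{2} v^2 , \\
C_3 & = D_3 + (n-2)v \cdot D_2 + \binom{n-1}{2} v^2 \cdot D_1 + \binom{n}{3} v^3 + \Big( n - \frac{n_3}{3} \Big) v .
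\end{align*}
The numerical values are as follows.
\[ \begin{array}{c|l|r|r|r|r}
\Phi & (c_s)_{s \in S} & n & n_3 & \binom{n}{3} & n - n_3/3 \\[2pt] \hline
\mathsf{F}_4 & 1,2,3,2,1 & 9 & 45 & 84 & -6 \\
\mathsf{E}_6 & 1,2,3,2,1,2,1 & 12 & 54 & 220 & -6 \\
\mathsf{E}_7 & 1,2,3,4,3,2,1,2 & 18 & 144 & 816 & -30 \\
\mathsf{E}_8 & 1,2,3,4,5,6,4,2,3 & 30 & 540 & 4060 & -150
\end{array} \]
In each case, $C_3$ is self-dual and its coefficients of $D_2$, $D_1$ and $1$ lie in $v\Z[v]$.
Therefore $C_3 = \tB_{s_0s_1s_2}$, and its coefficient of $B_e = 1$ is the one stated.
\end{proof}

\end{document}
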